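\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\term}{\mathsf{t}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ov}[2]{\langle #1\,;\,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{Irreducible Markov codings of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-elementary hyperbolic group has a finite
generating set for which the cone type automaton and the shortlex
automaton have exactly one recurrent component, and that this component
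is aperiodic. The generating set cannot be arbitrary: $\PGL_2(\Z)$ has
one for which every Markov structure has at least two components of
maximal growth. We also prove that every non-elementary hyperbolic group
is isomorphic to a contracting rational similarity group, which answers
a question of Belk, Bleak, Matucci, and Zaremsky.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The geodesic words of a hyperbolic group are recognized by a finite
automaton, see~\cite{cannon,epstein}. Keeping only the lexicographically
least geodesic for each element, one gets a finite directed graph whose
paths enumerate the group. Such a graph is called a \emph{Markov
structure}. It turns counting problems in the group into problems about
a shift of finite type. Perron--Frobenius theory and thermodynamic
formalism apply directly when the graph is \emph{irreducible}, i.e., has
only one recurrent component. The standard construction does not
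guarantee this.

Irreducibility appears as a hypothesis
in~\cite[Assumption~5.3]{gouezellalley} and~\cite[Assumption~1]{hmm}. It
is known, for suitable generating sets, for surface groups and most
other Fuchsian groups~\cite{series}, and for hyperbolic groups with
infinitely many ends, see~\cite[Section~2.1]{hmm}. As far as we know,
the general case has been open, and methods were developed to work
around it. D.~Calegari and K.~Fujiwara~\cite{calegarifujiwara} study the
components of maximal growth one at a time and show that the relevant
quantities agree. S.~Cantrell and R.~Tanaka~\cite{cantrelltanaka} proved
that any one of these components codes the whole flow space of the
group, though it does not enumerate the group itself.

We show that an irreducible Markov structure always exists (see
Theorem~\ref{th:onegenerator} and Subsection~\ref{ss:radical}).

\begin{theorem}
\label{th:first}
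Every non-elementary hyperbolic group $G$ has a finite generating set
$S$ such that its cone type automaton, and its shortlex automaton for
any ordering of $S$, have exactly one recurrent component. This
component contains a loop, hence is aperiodic.

The set $S$ can be chosen to contain any given finite symmetric
generating set $S_0$. If $G$ has no non-trivial finite normal subgroups,
then one can take $S=S_0\cup\{z, z^{-1}\}$ for a single element $z$.
\end{theorem}

It is necessary to choose the generating set, even if we disregard
components of smaller growth and allow arbitrary Markov structures (see
Section~\ref{s:example}).

\begin{theorem}
\label{th:second}
The group $\PGL_2(\Z)$ has a generating set with respect to which every
Markov structure has at least two components of maximal growth.
\end{theorem}

The element $z$ in Theorem~\ref{th:first} is a long element satisfying a
small cancellation condition. An edge labeled by $z$ is then a shortcut
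that no other edges can replace, so that all geodesics going in its
direction have to use it. After passing such an edge the automaton
forgets its past.

A similar irreducibility problem arose in the work of J.~Belk, C.~Bleak,
F.~Matucci, and M.~Zaremsky~\cite{bbmz} on the Boone--Higman conjecture.
They introduced \emph{contracting rational similarity groups}, which act
on shifts of finite type, and proved that full groups of this kind are
finitely presented, extending a theorem of V.~Nekrashevych on
contracting self-similar groups~\cite{nek}. Using the coding of the
horofunction boundary from~\cite{bbm}, they showed that a hyperbolic
group with a proper free factor $\Z$ is a contracting rational
similarity group. The free factor serves to make the coding irreducible,
and our element $z$ can be seen as a substitute for its generator. They
asked~\cite[Question~1.1]{bbmz} whether the conclusion is true for every
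non-elementary hyperbolic group. The answer is positive (see
Theorem~\ref{th:contracting}).

\begin{theorem}
\label{th:third}
Every non-elementary hyperbolic group is isomorphic to a contracting
rational similarity group.
\end{theorem}

The horofunction boundary is not always suitable for this purpose. The
action on it need not be faithful if $G$ has a finite normal subgroup,
and need not be minimal (Example~\ref{ex:horofunctions}). We add to each
horofunction a total order on $G$, which makes the action faithful, and
pass to a minimal subset. We then code this subset by a shift of finite
type, and tile it by translates of cylinders from one component of the
shift. The proof does not depend on Theorem~\ref{th:first}, and works
for any generating set.

Our proof of Theorem~\ref{th:second} uses torsion. We do not know
whether a torsion free hyperbolic group has a Markov structure with only
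one component of maximal growth for every generating set.

Section~\ref{s:automata} fixes terminology. In Section~\ref{s:long} we
construct the element $z$ and prove that its edges are bottlenecks of
the Cayley graph, and in Section~\ref{s:irreducible} we deduce
Theorem~\ref{th:first}. Sections~\ref{s:contracting}
and~\ref{s:example} contain the proofs of Theorems~\ref{th:third}
and~\ref{th:second}, respectively. Each of them can be read directly
after Section~\ref{s:automata}.

\section{Definition of the automata}
\label{s:automata}

\subsection{Hyperbolic groups}

Throughout, $G$ is a non-elementary hyperbolic group. Generating sets
are finite, symmetric, and do not contain the identity. We use the same
letter for a word and for the element it represents.

Let $d$ be a word metric on $G$. We write $|g|=d(1, g)$, denote by
$B(p, r)$ the closed ball, and set
\[(x|y)_w=\tfrac12\bigl(d(w, x)+d(w, y)-d(x, y)\bigr),\qquad
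(x|y)=(x|y)_1.\]
There is an integer $\delta\ge 1$ with the following two properties.
\begin{enumerate}
\item[(H1)] $(x|y)_w\ge\min\{(x|u)_w, (u|y)_w\}-\delta$ for all $x, y,
  u, w$. Equivalently, the two largest of the sums $d(x, y)+d(u, w)$,
  $d(x, u)+d(y, w)$, $d(x, w)+d(y, u)$ always differ by at most
  $2\delta$.
\item[(H2)] If $0\le r\le(a|b)_x$, then the points at distance $r$ from
  $x$ on any geodesics from $x$ to $a$ and from $x$ to $b$ are at most
  $\delta$ apart.
\end{enumerate}

We will also use the following standard facts, see~\cite{ghysharpe}.
Quasi-geodesics stay uniformly close to geodesics. Geodesic
quadrilaterals are approximated by trees with an additive error
depending only on $\delta$. Infinite cyclic subgroups are quasiconvex.
All $G$-orbits in the boundary $\partial G$ are infinite, and an element
of infinite order fixes exactly two points of $\partial G$.

\subsection{Markov structures}

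An \emph{automaton} over a generating set $S$ is a finite directed graph
with edges labeled by elements of $S$, and with an initial vertex from
which every vertex is accessible. Its vertices are called \emph{states}.

\begin{defi}
An automaton is a \emph{Markov structure} for $(G, S)$ if every path
starting at the initial state spells a geodesic word, and every element
of $G$ is represented by exactly one such path.
\end{defi}

A \emph{(recurrent) component} of an automaton is a strongly connected
component containing at least one edge. It is \emph{maximal}, or
\emph{of maximal growth}, if its adjacency matrix has the same spectral
radius as the adjacency matrix of the whole automaton.

Order $S$. The \emph{shortlex order} compares words first by length and
then lexicographically. The \emph{shortlex word} of $g\in G$ is the
least word representing it. Let $\cL$ be either the set of all geodesic
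words or the set of all shortlex words. In both cases $\cL$ contains all
one-letter words and is closed under taking subwords. For $u\in\cL$ set
\[F(u)=\{v\;:\;uv\in\cL\}.\]
Both languages are regular, i.e., there are only finitely many sets
$F(u)$, see~\cite{cannon} and~\cite[Theorems~2.5.1 and~3.4.5]{epstein}.
These sets are the states of an automaton with initial state
$F(\varnothing)$ and an edge labeled $s$ from $F(u)$ to $F(us)$ whenever
$us\in\cL$. For the first language it is the \emph{cone type automaton}.
For the second it is the \emph{shortlex automaton}, which is a Markov
structure.

\begin{example}
In a non-abelian free group with its standard generators, $F(u)$ depends
only on the last letter of $u$. The states other than the initial one
form a single component.
\end{example}

\section{Long generators}
\label{s:long}

In this section $G$ has no non-trivial finite normal subgroups, and
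$S_0$ is an arbitrary generating set. All distances and Gromov products
are computed in the word metric $d$ of $S_0$, even after the generating
set is enlarged.

\subsection{Overlaps}

Define the \emph{overlap} of two ordered pairs of points by
\[\ov{p, q}{x, y}=\tfrac12\bigl(d(p, y)+d(q, x)-d(p, x)-d(q, y)\bigr).\]
In a tree it is the signed length of the intersection of the segments
$[p, q]$ and $[x, y]$. The overlap is $G$-invariant, is symmetric in the
two pairs, and changes sign when one pair is reversed. For $I=(p, q)$
set $\pi_I(x)=(x|q)_p$. The function $\pi_I$ is 1-Lipschitz, takes
values between $\pi_I(p)=0$ and $\pi_I(q)=d(p, q)$, and satisfies
\[\ov{I}{x, y}=\pi_I(y)-\pi_I(x).\]
In particular, the overlap is additive: $\ov{I}{x, y}=\ov{I}{x,
u}+\ov{I}{u, y}$.

\begin{lemma}
\label{lem:overlap}
Let $I=(p, q)$.
\begin{enumerate}
\item[(a)] For all $x, y$ we have
\[d(x, y)\le d(x, p)+d(q, y)-d(p, q)+2\max\{\ov{I}{x, y}, 0\}+2\delta.\]
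\item[(b)] If $\ov{I}{x, y}>\delta$, then
\[d(x, y)\ge d(x, p)+d(q, y)-d(p, q)+2\ov{I}{x, y}-2\delta.\]
\item[(c)] If $\max\{\pi_I(x), \pi_I(x')\}+\delta<\min\{\pi_I(y),
  \pi_I(y')\}$, then $|\ov{x, x'}{y, y'}|\le 4\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the sums
\[A=d(x, q)+d(p, y),\quad B=d(x, p)+d(q, y),\quad C=d(x, y)+d(p, q).\]
We have $A=B+2\ov{I}{x, y}$, and $C\le\max\{A, B\}+2\delta$ by (H1).
This is (a). If $A>B+2\delta$, then (H1) forces $|C-A|\le 2\delta$,
which gives (b). It also shows that $d(x, y)$ is then equal to $d(x,
q)+d(p, y)-d(p, q)$ up to an error of at most $2\delta$. In case (c)
this applies to all four distances in the definition of $\ov{x, x'}{y,
y'}$, and everything except the errors cancels.
\end{proof}

\subsection{Elements with small overlaps}

\begin{defi}
An element $z\in G$ has \emph{small overlaps} if the number
$\kappa=|z|/100$ satisfies $\kappa\ge 10\delta$, and
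$|\ov{g, gz}{1, z}|\le\kappa$ for all $g\ne 1$.
\end{defi}

This is a variant of the small cancellation conditions of
A.~Olshanskii~\cite{olshanskii}. We deduce the existence of such
elements from the following known fact, see~\cite[Theorem~2.24 and
Proposition~4.33]{dgo}.

\begin{theorem}
\label{th:malnormal}
A non-elementary hyperbolic group without non-trivial finite normal
subgroups contains, for every $m$, a free subgroup $H$ of rank $m$ such
that $gHg^{-1}\cap H=\{1\}$ for all $g\notin H$.
\end{theorem}

\begin{proposition}
\label{pr:existence}
The group $G$ contains an element with small overlaps.
\end{proposition}

\begin{proof}
Let $m=300$, and let $a_1, \ldots, a_m$ be a basis of a subgroup given
by Theorem~\ref{th:malnormal}. Then $g\langle a_i\rangle
g^{-1}\cap\langle a_j\rangle$ is trivial unless $i=j$ and $g\in\langle
a_i\rangle$. In other words, a non-trivial element of $G$ preserves at
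most one of the left cosets of the subgroups $\langle a_1\rangle,
\ldots, \langle a_m\rangle$.

We claim that there is a constant $C$ such that $|\ov{u, u'}{v, v'}|\le
C$ whenever $u, u'\in A$ and $v, v'\in A'$ for two different such cosets
$A, A'$. Indeed, if the overlap is large, then approximation by a tree
shows that a long part of a geodesic $[u, u']$ is uniformly close to a
geodesic $[v, v']$. The cosets are uniformly quasiconvex. Hence there is
a constant $r$ such that, if the overlap is large enough, then more than
$|B(1, r)|$ points of $A$ are within distance $r$ of $A'$. Then there
are different $w, w'\in A$ and $b\in B(1, r)$ with $wb, w'b\in A'$. The
element $w'w^{-1}\ne 1$ preserves both cosets, which is a contradiction.

For large $n$ choose a power $z_i$ of $a_i$ with $n\le|z_i|\le 2n$. Set
$w_i=z_1\cdots z_i$, $w_0=1$, and $z=w_m$. The points $w_{i-1}, w_i$
belong to the coset $A_i=w_{i-1}\langle a_i\rangle$. By additivity,
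\[\ov{g, gz}{1, z}=\sum_{i, j=1}^m\ov{gw_{i-1}, gw_i}{w_{j-1}, w_j}.\]
A term is at most $C$ in absolute value unless $gA_i=A_j$, and this
equality implies $i=j$. Taking $g=1$, we get $|z|\ge mn-m^2C$. If $g\ne
1$, then $gA_i=A_i$ for at most one $i$, so the sum is at most $2n+m^2C$
in absolute value. Hence $z$ has small overlaps if $n$ is large enough.
\end{proof}

\subsection{Bottlenecks}

Fix an element $z$ with small overlaps, so that $|z|=100\kappa$, and let
$S=S_0\cup\{z, z^{-1}\}$. An \emph{$S$-geodesic} is a geodesic of the
Cayley graph of $(G, S)$. A \emph{long edge} is an ordered pair of the
form $(g, gz)$ or $(gz, g)$. If long edges $I$ and $J$ are neither equal
nor opposite, then
\begin{equation}
\label{eq:small}
|\ov{I}{J}|\le\kappa.
\end{equation}
We orient the edges of a path in the direction in which they are
traversed.

\begin{lemma}
\label{lem:survival}
If $J$ is a long edge of an $S$-geodesic from $x$ to $y$, then
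$\ov{J}{x, y}\ge 47\kappa$.
\end{lemma}

\begin{proof}
Let $J_j=(p_j, q_j)$, for $j=1, \ldots, k$, be the consecutive long
edges of the $S$-geodesic. Set $q_0=x$ and $p_{k+1}=y$. The part of the
path from $q_{j-1}$ to $p_{j+1}$ has length at least $d(q_{j-1},
p_j)+1+d(q_j, p_{j+1})$. Being an $S$-geodesic, it has length at most
$d(q_{j-1}, p_{j+1})$. Lemma~\ref{lem:overlap}(a) then gives
\begin{equation}
\label{eq:local}
\ov{J_j}{q_{j-1}, p_{j+1}}\ge 50\kappa-\delta.
\end{equation}

Let us prove by induction on $j$ that
\begin{equation}
\label{eq:past}
|\ov{J_j}{x, q_{j-1}}|\le\kappa+4\delta.
\end{equation}
For $j=1$ the left-hand side is zero. Suppose that~\eqref{eq:past} holds
for some $j<k$, and write $\pi=\pi_{J_j}$. Then
\[0=\pi(p_j)\le\pi(x)\le\pi(q_{j-1})+\kappa+4\delta.\]
By~\eqref{eq:local} and~\eqref{eq:small}, both $\pi(p_{j+1})$ and
$\pi(q_{j+1})$ are at least $\pi(q_{j-1})+49\kappa-\delta$. Hence
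$|\ov{J_{j+1}}{x, p_j}|\le 4\delta$, by Lemma~\ref{lem:overlap}(c).
Adding $\ov{J_{j+1}}{J_j}$ and using~\eqref{eq:small}, we
get~\eqref{eq:past} for $j+1$.

The same argument for the reversed path gives $|\ov{J_j}{p_{j+1},
y}|\le\kappa+4\delta$. Together with~\eqref{eq:local}
and~\eqref{eq:past} this yields $\ov{J_j}{x, y}\ge 48\kappa-9\delta\ge
47\kappa$.
\end{proof}

\begin{proposition}
\label{pr:bottleneck}
If $I$ is a long edge and $\ov{I}{x, y}\ge 75\kappa$, then every
$S$-geodesic from $x$ to $y$ traverses $I$.
\end{proposition}

\begin{proof}
Suppose that an $S$-geodesic $\gamma$ from $x$ to $y$ does not traverse
$I=(p, q)$. By Lemma~\ref{lem:survival}, it does not traverse the
opposite edge either. Write $\pi=\pi_I$. Call a vertex $v$ \emph{low} if
$\pi(v)\le\pi(x)+2\kappa$, and \emph{high} if $\pi(v)\ge\pi(y)-2\kappa$.
No vertex is both low and high.

We claim that the ends of a long edge $J$ of $\gamma$ are both low or
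both high. The values of $\pi$ at the ends differ by at most $\kappa$,
by~\eqref{eq:small}. So, if the claim fails, both values lie between
$\pi(x)+\kappa$ and $\pi(y)-\kappa$. Since $\pi(p)\le\pi(x)$ and
$\pi(q)\ge\pi(y)$, Lemma~\ref{lem:overlap}(c) gives
\[\ov{J}{x, y}=\ov{J}{x, p}+\ov{J}{I}+\ov{J}{q, y}\le\kappa+8\delta.\]
This contradicts Lemma~\ref{lem:survival}, and proves the claim.

The vertex $x$ is low and $y$ is high. It follows that $\gamma$ has a
subpath without long edges going from a low vertex $u$ to a high vertex
$v$. Its length is at least $d(u, v)$. We have $\ov{I}{u, v}\ge
71\kappa$, so Lemma~\ref{lem:overlap}(b) gives
\[d(u, v)\ge d(u, p)+d(q, v)+42\kappa-2\delta>d(u, p)+1+d(q, v).\]
Thus there is a shorter path from $u$ to $v$ through $I$, which is a
contradiction.
\end{proof}

\section{Irreducibility of the automata}
\label{s:irreducible}

\subsection{Concatenation of geodesics}

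We keep the assumptions and notation of Section~\ref{s:long}. Let $\cL$
be the set of geodesic words over $S$, or the set of shortlex words for
some ordering of $S$. The letters $t, t'$ denote elements of $\{z,
z^{-1}\}$. We say that $g\in G$ \emph{avoids} $t$ if $(g|t)\le
10\kappa$.

\begin{lemma}
\label{lem:concatenation}
Let $u, v\in\cL$. If $u^{-1}$ avoids $t$ and $v$ avoids $t^{-1}$, then
$utv\in\cL$.
\end{lemma}

\begin{proof}
For the long edge $I=(u, ut)$ we have
\[\ov{I}{1, utv}=100\kappa-(u^{-1}|t)-(v|t^{-1})\ge 80\kappa.\]
By Proposition~\ref{pr:bottleneck}, the geodesic words representing
$utv$ are exactly the words $u'tv'$, where $u'$ and $v'$ are geodesic
words representing $u$ and $v$. The least of them is obtained by taking
the least $u'$ and the least $v'$.
\end{proof}

\begin{lemma}
\label{lem:avoid}
\begin{enumerate}
\item[(a)] For every $g\in G$ there is $t$ such that
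  $(g|t)\le\kappa+\delta$.
\item[(b)] A geodesic word starting with $t$ avoids $t^{-1}$. A geodesic
  word starting with $st$, where $s\in S_0$, avoids both $z$ and
  $z^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(z|z^{-1})=-\ov{z^{-1}, 1}{1, z}\le\kappa$. In particular,
$z\ne z^{-1}$, and (a) follows from (H1).

Let $g$ be represented by a word as in (b), and let $t'$ be a letter
that it is claimed to avoid. Set $I=(1, t')$, and let $J=(p, q)$ be the
first long edge of the corresponding path from $1$ to $g$. Then $|p|\le
1$, and the edges $I$ and $J$ are neither equal nor opposite. Hence
$\pi_J(1)\le 1$ and $\pi_J(t')\le 1+\kappa$. On the other hand,
$\pi_J(q)=100\kappa$, and $\pi_J(g)\ge 47\kappa$ by
Lemma~\ref{lem:survival}. So $|\ov{I}{q, g}|\le 4\delta$ by
Lemma~\ref{lem:overlap}(c), and
\[(g|t')=\ov{I}{1, p}+\ov{I}{J}+\ov{I}{q, g}\le 1+\kappa+4\delta\le
10\kappa.\qedhere\]
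\end{proof}

\subsection{The recurrent component}

\begin{theorem}
\label{th:onegenerator}
The automaton of $\cL$ has exactly one component. This component
contains a loop and is accessible from every state.
\end{theorem}

\begin{proof}
Suppose that $u\in\cL$ and that $u^{-1}$ avoids $t$. If $tv\in\cL$, then
$tv$ avoids $t^{-1}$ by Lemma~\ref{lem:avoid}(b), so $uttv\in\cL$ by
Lemma~\ref{lem:concatenation}. Conversely, $uttv\in\cL$ implies
$tv\in\cL$. Thus
\begin{equation}
\label{eq:reset}
utt\in\cL\quad\text{and}\quad F(utt)=F(t).
\end{equation}
By Lemma~\ref{lem:avoid}(a), it follows that from every state there is a
path to $F(z)$ or to $F(z^{-1})$. Taking $u$ empty, we get $F(tt)=F(t)$,
so both these states carry loops.

Let $s\in S_0$. The word $t's$ belongs to $\cL$ by
Lemma~\ref{lem:concatenation}. Its inverse is a geodesic word, which
avoids both $z$ and $z^{-1}$ by Lemma~\ref{lem:avoid}(b).
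By~\eqref{eq:reset}, $F(t'stt)=F(t)$ for all $t, t'$. Hence $F(z)$ and
$F(z^{-1})$ belong to one component $\cC$, and $\cC$ is accessible from
every state.

We now show that $F(v)\in\cC$ for all sufficiently long $v\in\cL$. The
$S$-geodesics are uniform quasi-geodesics for $d$. So there is $M$ such
that $(1|vw)_v\le M$, that is, $(v|vw)\ge|v|-M$, whenever $vw\in\cL$.
Suppose that $v$ has at least $M+3\kappa$ letters. Then $|v|\ge
M+3\kappa$, since $S_0\subset S$. Choose $t$ with
$(v|t^{-1})\le\kappa+\delta$. For every $w\in F(v)$ we have $(v|vw)\ge
3\kappa$, and (H1) gives
\[\min\{(v|vw), (vw|t^{-1})\}\le\kappa+2\delta<3\kappa.\]
Hence $vw$ avoids $t^{-1}$, and $tvw\in\cL$ by
Lemma~\ref{lem:concatenation}. Therefore $F(v)=F(tv)$. This state is
accessible from $F(t)\in\cC$, so it belongs to $\cC$.

A state lying on a cycle is equal to $F(v)$ for arbitrarily long words
$v$. Consequently, $\cC$ is the only component.
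\end{proof}

\subsection{Finite normal subgroups}
\label{ss:radical}

Proposition~\ref{pr:existence} and Theorem~\ref{th:onegenerator} prove
Theorem~\ref{th:first} for groups without non-trivial finite normal
subgroups. In general, $G$ has a largest finite normal subgroup $K$,
see~\cite[Theorem~2.24]{dgo}, and the proved case applies to $\overline
G=G/K$. Let $\overline S$ be the resulting generating set of $\overline
G$ containing the non-trivial images of the elements of $S_0$. Let $S$
be the preimage of $\overline S\cup\{1\}$ in $G\setminus\{1\}$. We may
assume that $K\ne\{1\}$.

If $g\notin K$, then the geodesic words for $g$ are the lifts of the
geodesic words for $\overline g$ that have product $g$. All letters
except the last can be lifted arbitrarily, and the last is then
determined. So the geodesic words over $S$ are the letters of
$K\setminus\{1\}$ and all lifts of geodesic words over $\overline S$.
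The cone type automaton of $G$ is therefore obtained from that of
$\overline G$ by replacing every edge by $|K|$ parallel edges, and
adding a state without outgoing edges.

Given an ordering of $S$, order $\overline S$ by comparing least lifts.
The shortlex word of $g\notin K$ is obtained from the shortlex word of
$\overline g$ by taking the least lift of every letter except the last.
Hence the shortlex automaton of $G$ is that of $\overline G$, labeled by
the least lifts, together with one new state without outgoing edges. All
edges with other labels lead to the new state.

In both cases there is still exactly one component, and it contains a
loop. This finishes the proof of Theorem~\ref{th:first}.

\section{Contracting actions and finite presentation}
\label{s:contracting}

\subsection{Rational similarity groups}

We recall the definitions of~\cite[Section~2]{bbmz} in the case that we
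need. For a finite directed graph $\Gamma$, denote by $\Sigma_\Gamma$
the space of infinite paths $e_1e_2\ldots$ in $\Gamma$. For a finite
path $\alpha$ with terminal vertex $\term(\alpha)$, the \emph{cone}
$C_\alpha$ is the set of infinite paths starting with $\alpha$. Vertices
are regarded as paths of length zero. If $\term(\alpha)=\term(\beta)$,
then the \emph{canonical similarity} $C_\alpha\to C_\beta$ is the map
$\alpha\eta\mapsto\beta\eta$.

Suppose that $\Gamma$ is strongly connected, and that every vertex has
at least two outgoing edges. Let $E\subset\Sigma_\Gamma$ be a non-empty
clopen set, and let $g$ be a homeomorphism of $E$. If $C_\alpha\subset
E$, and $\beta$ is the longest common prefix of the points of
$g(C_\alpha)$, then the \emph{local action} $g|_\alpha$ is defined on
$C_{\term(\alpha)}$ by
\[g(\alpha\eta)=\beta\,g|_\alpha(\eta).\]
The homeomorphism $g$ is \emph{rational} if it has finitely many
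different local actions.

\begin{defi}
A group of rational homeomorphisms of $E$ is a \emph{rational similarity
group} if for all cones $C_\alpha, C_\beta\subsetneq E$ with
$\term(\alpha)=\term(\beta)$ it has an element mapping $C_\alpha$ to
$C_\beta$ by the canonical similarity. Its \emph{nucleus} is the set of
maps that are equal to $g|_\alpha$ for some element $g$ and infinitely
many $\alpha$. The group is \emph{contracting} if the nucleus is finite.
\end{defi}

More general graphs are allowed in~\cite{bbmz}, and the definition of a
contracting group then also requires $\Sigma_\Gamma$ to have an
\emph{irreducible core}. Our graphs are themselves irreducible, so they
satisfy this requirement.

\begin{theorem}
\label{th:contracting}
For every non-elementary hyperbolic group $G$ there are a strongly
connected graph $\Gamma$ with all out-degrees at least two, a clopen set
$E\subset\Sigma_\Gamma$, and a faithful action of $G$ on $E$ as a
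contracting rational similarity group.
\end{theorem}

\subsection{Ordered horofunctions}

Let $S$ be any ordered generating set of $G$, and let $d$ and $\delta$
correspond to $S$. We allow $G$ to have finite normal subgroups.
Horofunctions and their gradient lines were used for symbolic coding by
M.~Coornaert and A.~Papadopoulos~\cite{cp}, following M.~Gromov. The
refinement below is close to the shortlex shellings of D.~Cohen,
C.~Goodman-Strauss, and Y.~Rieck~\cite{cgr}.

Consider pairs $\omega=(h, \prec)$, where $h:G\to\Z$ is a 1-Lipschitz
function, called \emph{height} and defined up to an additive constant,
and $\prec$ is a total order on $G$. Two pairs \emph{agree} on a set
$A\subset G$ if they define the same height differences and the same
order on $A$. With the topology of agreement on finite sets, the pairs
form a compact metrizable space, on which $G$ acts by left translations.

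For $x\in G$ let $\omega_x$ be the pair in which $h(a)=d(x, a)$, and
$a\prec b$ means that the shortlex word of $x^{-1}a$ precedes that of
$x^{-1}b$ in the shortlex order. Then $g\omega_x=\omega_{gx}$. Let
$\Omega$ be the set of limits of sequences $\omega_{x_n}$ with
$|x_n|\to\infty$. It is non-empty, closed, and $G$-invariant.

Let $\omega=(h, \prec)\in\Omega$. The $\prec$-least neighbor of a vertex
$a$ has height $h(a)-1$. Passing repeatedly to the least neighbor, we
get a geodesic ray, which we call the \emph{descending ray} from $a$. We
say that $a$ is \emph{behind} $p$ if
\[h(a)\ge h(p)\quad\text{and}\quad d(a, p)\le h(a)-h(p)+2\delta.\]

\begin{lemma}
\label{lem:rays}
\begin{enumerate}
\item[(a)] If $p$ lies on the descending ray from $b$, and
  $h(b)-h(p)\ge d(a, b)$, then the descending ray from $a$ has a vertex
  of height $h(p)$ within distance $\delta$ of $p$.
\item[(b)] If the descending ray from $b$ has a vertex of height $h(p)$
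  within distance $\delta$ of $p$, then every point of $B(b,
  h(b)-h(p))$ is behind $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $h(a)\ge h(b)-d(a, b)\ge h(p)$. Replace $\omega$ by a
pair $\omega_x$ agreeing with it on a large ball, with $x$ far away. The
relevant parts of the two rays then lie on geodesics from $a$ and $b$ to
$x$. Since $(a|b)_x\ge d(x, b)-d(a, b)\ge d(x, p)$, we can apply (H2).

In (b), let $a$ belong to the ball. By (a), the vertex of height $h(p)$
on the descending ray from $a$ is within distance $2\delta$ of $p$.
Hence $d(a, p)\le h(a)-h(p)+2\delta$.
\end{proof}

Set $R=5\delta$.

\begin{proposition}
\label{pr:determinism}
If $\omega, \omega'\in\Omega$ agree on $B(p, R)$, then they agree on the
set of points that are behind $p$ with respect to $\omega$.
\end{proposition}

\begin{proof}
It is enough to prove agreement on two such points $a_1, a_2$. We may
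therefore replace $\omega, \omega'$ by pairs $\omega_x, \omega_{x'}$
that agree with them on $B(p, R)\cup\{a_1, a_2\}$, with $x, x'$ far from
$p$. Let $a\in\{a_1, a_2\}$. We claim that
\begin{equation}
\label{eq:behind}
d(y, a)\ge d(y, p)\quad\text{and}\quad(a|y)_p\le 2\delta\qquad
\text{for $y\in\{x, x'\}$.}
\end{equation}
Since $a$ is behind $p$, we have $d(x, a)\ge d(x, p)$ and
$(a|x)_p\le\delta$. If $a\in B(p, R)$, then the same holds for $x'$.
Otherwise, let $c$ be the vertex at distance $R$ from $p$ on a geodesic
from $p$ to $a$. Then $(c|x')_p=(c|x)_p\le(a|x)_p\le\delta$, while
$(c|a)_p=R$. By (H1), $(a|x')_p\le 2\delta$. It follows that $d(x',
a)\ge d(x', p)+R-4\delta$, which proves~\eqref{eq:behind}.

The set $Z=\{w\in B(p, R)\;:\;d(y, w)=d(y, p)\}$ and the order on it are
the same for $y=x$ and $y=x'$. By~\eqref{eq:behind}, $(a|p)_y\ge d(y,
p)-2\delta$. So, by (H2), on any geodesic from $y$ to $a$ the vertex at
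distance $d(y, p)-2\delta$ from $y$ is within distance $3\delta$ of $p$.
Hence the vertex at distance $d(y, p)$ from $y$ belongs to $Z$.

Consequently, $d(y, a)-d(y, p)=d(a, Z)$, which does not depend on $y$.
Moreover, let $w(a)$ be the least among the points of $Z$ closest to
$a$. The shortlex word of $y^{-1}a$ is the shortlex word of $y^{-1}w(a)$
followed by the shortlex word of $w(a)^{-1}a$. Thus $a_1$ and $a_2$ are
compared first by the numbers $d(a_i, Z)$, then by the order of the
points $w(a_i)$ in $Z$, and finally by the shortlex words of
$w(a_i)^{-1}a_i$. None of these comparisons depends on $y$.
\end{proof}

Fix a minimal non-empty closed $G$-invariant subset $Y$ of $\Omega$.

\begin{lemma}
\label{lem:faithful}
The space $Y$ has no isolated points, and $G$ acts on it faithfully.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rays}(a), all descending rays of $\omega$ converge to
the same point of $\partial G$. This gives an equivariant map
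$Y\to\partial G$, whose image is necessarily infinite. A minimal compact
$G$-space with an isolated point is finite, so $Y$ has no isolated
points.

An element $g$ acting trivially on $Y$ fixes infinitely many points of
$\partial G$, hence has finite order. It also preserves a total order on
$G$. If $1\prec g$, then $1\prec g\prec g^2\prec\cdots$, which is
impossible. The case $g\prec 1$ is similar, so $g=1$.
\end{proof}

\subsection{Symbolic coding}

For $\omega\in Y$ and $p\in G$, denote by $U(\omega, p)$ the set of
points of $Y$ agreeing with $\omega$ on $B(p, R)$. We call the sets
$U(\omega, 1)$ \emph{patterns}. They form a finite clopen partition of
$Y$, and $U(\omega, p)=p\,U(p^{-1}\omega, 1)$. By
Lemma~\ref{lem:faithful}, we can fix an integer $N>R$ such that
\begin{equation}
\label{eq:N}
\text{every pattern contains two points that do not agree on $B(1, N)$.}
\end{equation}

Denote by $q(\omega)$ the vertex reached after $N$ steps by the
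descending ray of $\omega$ from $1$. It is determined by the order on
$B(1, N)$. By Lemma~\ref{lem:rays}(b) and
Proposition~\ref{pr:determinism}, every $\omega'\in U(\omega,
q(\omega))$ agrees with $\omega$ on $B(1, N)$. In particular,
$\omega'\in U(\omega, 1)$ and $q(\omega')=q(\omega)$. It follows that
every pattern $U$ is partitioned by the sets $U(\omega, q(\omega))$,
$\omega\in U$. By~\eqref{eq:N}, there are at least two parts.

Define a finite graph $\Gamma_1$ whose vertices are the patterns. For
every part $U(\omega, q(\omega))=q(\omega)V$ of $U$, where $V$ is a
pattern, draw an edge $e$ from $U$ to $V$ with label
$\ell(e)=q(\omega)$. Then
\[U=\bigsqcup_{\text{$e$ starts at $U$}}\ell(e)\,\term(e).\]
For a path $\alpha=e_1\ldots e_n$ set
$\ell(\alpha)=\ell(e_1)\cdots\ell(e_n)$ and
$Y_\alpha=\ell(\alpha)\,\term(\alpha)$. For each $n$ the sets $Y_\alpha$
form a clopen partition of $Y$, which refines the previous one.

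By induction and equivariance, if $\omega\in Y_\alpha$, then the
descending ray of $\omega$ from $1$ reaches $\ell(\alpha)$ after $nN$
steps. By Lemma~\ref{lem:rays}(b) and Proposition~\ref{pr:determinism},
all points of $Y_\alpha=U(\omega, \ell(\alpha))$ agree on $B(1, nN)$.
So, for every infinite path $\eta$, the sets $Y_\alpha$ corresponding to
its prefixes have exactly one common point $\theta(\eta)$. We get a
homeomorphism $\theta:\Sigma_{\Gamma_1}\to Y$ such that
\[\theta(C_\alpha)=Y_\alpha,\qquad
\theta(\alpha\eta)=\ell(\alpha)\theta(\eta).\]

The graph $\Gamma_1$ need not be strongly connected. Let $\Gamma$ be a
strongly connected component of $\Gamma_1$ that no edge leaves. All
out-degrees in $\Gamma$ are at least two.

\begin{lemma}
\label{lem:tiling}
There are $g_1, \ldots, g_k\in G$ and vertices $U_1, \ldots, U_k$ of
$\Gamma$ such that $Y=\bigsqcup_{i=1}^kg_iU_i$.
\end{lemma}

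\begin{proof}
Let $U$ be a vertex of $\Gamma$. By minimality and compactness, finitely
many translates of $U$ cover $Y$. Hence $Y$ is a finite disjoint union
of translates of clopen subsets of $U$. Each of these subsets is a
finite disjoint union of sets $\ell(\alpha)\,\term(\alpha)$, where
$\alpha$ starts at $U$ and therefore ends in $\Gamma$.
\end{proof}

Take $k$ different paths of equal length in $\Gamma$, and extend the
$i$th of them by at least one edge to a path $\beta_i$ ending at $U_i$.
Set
\[E=C_{\beta_1}\sqcup\cdots\sqcup C_{\beta_k}\subset\Sigma_\Gamma.\]
Let $\beta_i^-$ be $\beta_i$ without its last edge. Then
$C_{\beta_i^-}\cap E=C_{\beta_i}\ne C_{\beta_i^-}$. It follows that
$C_\gamma\subset E$ if and only if $\gamma$ is of the form
$\beta_i\alpha$. For such a path set $x_\gamma=g_i\ell(\alpha)$.

By Lemma~\ref{lem:tiling}, the formula
$\Theta(\beta_i\eta)=g_i\theta(\eta)$ defines a homeomorphism
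$\Theta:E\to Y$. It satisfies
\begin{equation}
\label{eq:Theta}
\Theta(\gamma\eta)=x_\gamma\theta(\eta)\qquad\text{whenever
$C_\gamma\subset E$.}
\end{equation}
We transfer the action of $G$ to $E$ by means of $\Theta$. This action
is faithful. If $C_\gamma, C_{\gamma'}\subset E$ and
$\term(\gamma)=\term(\gamma')$, then by~\eqref{eq:Theta} the element
$x_{\gamma'}x_\gamma^{-1}$ maps $C_\gamma$ to $C_{\gamma'}$ by the
canonical similarity.

\subsection{The nucleus}

The next proposition shows that the elements of $G$ are rational and
that the nucleus is finite. It therefore completes the proof of
Theorem~\ref{th:contracting}.

\begin{proposition}
\label{pr:nucleus}
Let $g\in G$. For all but finitely many $\gamma$ with $C_\gamma\subset
E$, the local action $g|_\gamma$ is the restriction to
$C_{\term(\gamma)}$ of a map $\theta^{-1}\circ f\circ\theta$, where
$f\in G$ and $|f|\le N+R+\delta$.
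\end{proposition}

\begin{proof}
Let $\gamma=\beta_i\alpha$, where the length $m$ of $\alpha$ satisfies
\[mN\ge R+\max_j d(gg_i, g_j).\]
This excludes finitely many paths. Set $p=gx_\gamma$, and choose
$\omega\in\Theta(gC_\gamma)$. Then $\Theta(gC_\gamma)=U(\omega, p)$. All
heights and rays below are those of $\omega$. The descending ray from
$gg_i$ reaches $p$ after $mN$ steps.

Write $\Theta^{-1}(\omega)=\beta_je_1e_2\ldots$, and set
$\gamma_n=\beta_je_1\ldots e_n$ and $q_n=x_{\gamma_n}$. Then
$\Theta(C_{\gamma_n})=U(\omega, q_n)$, and the descending ray from
$q_0=g_j$ reaches $q_n$ after $nN$ steps. By the choice of $m$, we have
$h(q_0)-h(p)\ge R$. By Lemma~\ref{lem:rays}(a), the ray from $q_0$ has a
vertex $p'$ with $h(p')=h(p)$ and $d(p, p')\le\delta$.

If $h(q_n)-h(p)\ge R$, then $B(q_n, R)$ is behind $p$, by
Lemma~\ref{lem:rays}(b). Proposition~\ref{pr:determinism} gives
$U(\omega, p)\subset U(\omega, q_n)$, so $\gamma_n$ is a common prefix
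of the points of $gC_\gamma$.

If $h(p)-h(q_n)\ge N+\delta$, then the ball $B(p', N+\delta)\supset B(p,
N)$ is behind $q_n$. Hence all points of $U(\omega, q_n)$ agree on $B(p,
N)$. By~\eqref{eq:N}, $U(\omega, p)$ is not contained in $U(\omega,
q_n)$, so $\gamma_n$ is not a common prefix.

Consequently, the longest common prefix of the points of $gC_\gamma$ is
a path $\gamma_n$ with
\[-N-\delta<h(q_n)-h(p)<N+R.\]
Since $q_n$ and $p'$ lie on one descending ray, the element
$f=q_n^{-1}p$ has length at most $N+R+\delta$. By~\eqref{eq:Theta},
\[g(\gamma\eta)=\Theta^{-1}\bigl(p\,\theta(\eta)\bigr)=
\gamma_n\,\theta^{-1}\bigl(f\theta(\eta)\bigr).\qedhere\]
\end{proof}

A group of homeomorphisms of $E$ is \emph{full} if it contains every
homeomorphism of $E$ that is locally equal to its elements. Every full
contracting rational similarity group is finitely presented,
by~\cite[Theorem~B]{bbmz}.

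\begin{corollary}
The group of all homeomorphisms of $Y$ locally equal to elements of $G$
is finitely presented.
\end{corollary}

\begin{proof}
Identify $Y$ with $E$. Each element of this group coincides with
elements of $G$ on the cones of a finite partition of $E$. Hence the
group is a full rational similarity group with the same nucleus as $G$.
\end{proof}

\section{A Cayley graph with several maximal components}
\label{s:example}

\subsection{The graph}

Let $T$ be the regular tree of degree three, realized as the dual tree
of the Farey tessellation. A \emph{corner} at a vertex $v$ of $T$ is an
unordered pair of different edges at $v$. Define a graph $X$ whose
vertices are the pairs $(c, i)$, where $c$ is a corner and
$i\in\Z/2\Z$. There are six vertices of $X$ over every vertex of $T$.
Any two of them are connected by an \emph{inner} edge. Vertices $(c, i)$
and $(c', i')$ over adjacent vertices $v, v'$ of $T$ are connected by an
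\emph{outer} edge if $i=i'$, and both $c$ and $c'$ contain the edge
$vv'$.

The group $\PGL_2(\Z)$ acts transitively on the vertices of $T$. The
stabilizer of a vertex is the symmetric group on its three edges, and
the transpositions have determinant $-1$. Let $\PGL_2(\Z)$ act on $X$ so
that the elements of determinant $-1$ change $i$ and the other elements
preserve it. This action by graph automorphisms is simply transitive on
the vertices. Hence $X$ is a Cayley graph of $\PGL_2(\Z)$, for a
generating set with nine elements. We will prove Theorem~\ref{th:second}
for this set. (Cayley graphs with parallel geodesics that never merge
were used for a different purpose by N.~Touikan~\cite{touikan}.)

Let $o=(c_0, 0)$ be the vertex corresponding to the identity, and let it
lie over $v_0$. The three edges at $v_0$ determine three \emph{branches}
of $T\setminus\{v_0\}$. A branch is of the \emph{first kind} if its edge
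belongs to $c_0$, and of the \emph{second kind} otherwise. A vertex $(c,
i)$ over $v\ne v_0$ is \emph{inward} if $c$ contains the edge leading
from $v$ toward $v_0$. Four of the six vertices over $v$ are inward.

\begin{lemma}
\label{lem:distances}
Let $v$ be at distance $n\ge 1$ from $v_0$.
\begin{enumerate}
\item[(a)] If $v$ belongs to a branch of the first kind, then the two
  inward vertices over $v$ with $i=0$ are at distance $n$ from $o$. The
  other four are at distance $n+1$.
\item[(b)] If $v$ belongs to the branch of the second kind, then the
  four inward vertices over $v$ are at distance $n+1$ from $o$. The
  other two are at distance $n+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of outer edges in a path from $o$ to a vertex over $v$ is at
least $n$ and has the parity of $n$. So a path of length at most $n+1$
has exactly $n$ outer edges, and they lie over the geodesic $[v_0, v]$.
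A path of length $n$ exists if and only if the branch is of the first
kind and the endpoint is inward with $i=0$. For the branch of the second
kind, a path of length $n+1$ has to start with an inner edge and
continue by outer edges. Such paths reach exactly the inward vertices.
In both cases one more inner edge reaches the remaining vertices.
\end{proof}

\subsection{Proof of Theorem~\ref{th:second}}

Consider any Markov structure. It defines a spanning tree of $X$ rooted
at $o$, in which the parent of a vertex is one of its neighbors closer
to $o$. The children of a vertex correspond to the edges leaving its
state. Call a vertex \emph{branching} if it has at least two children.
We count the branching vertices in the sphere of radius $m\ge 3$ around
$o$. Note that a branch has $2^{n-1}$ vertices at distance $n$ from
$v_0$.

Over the branch of the second kind, the sphere consists of $4\cdot
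2^{m-2}$ inward vertices and $2\cdot 2^{m-3}$ other vertices. By
Lemma~\ref{lem:distances}(b), the latter have no neighbors farther from
$o$, so they have no children. An inward vertex $(c, i)$ over $v$ is
adjacent to two inward vertices over $v'$, where $vv'$ is the edge of
$c$ leading away from $v_0$. It is their only neighbor closer to $o$,
hence it is their parent. So there are $5\cdot 2^{m-2}$ vertices, and
exactly $4/5$ of them are branching.

Over a branch of the first kind, the sphere consists of two vertices
over each $v$ at distance $m$ from $v_0$, and four vertices over each
$v$ at distance $m-1$. By Lemma~\ref{lem:distances}(a), a child of one
of these four vertices is an inward vertex with $i=1$ over one of the
two successors of $v$. There are only four such vertices, so at most two
of the four vertices over $v$ are branching. So there are $2^{m+1}$
vertices, and at most $3/4$ of them are branching.

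Let $A$ be the adjacency matrix of the Markov structure. By the above
count, its spectral radius is $2$. Suppose that there is only one
maximal component. By the Perron--Frobenius theorem, $2$ is then an
algebraically simple eigenvalue of $A$. Hence the limit
\[P=\lim_{x\nearrow 1/2}(1-2x)\sum_{n\ge 0}x^nA^n\]
exists, and is the spectral projection for this eigenvalue. It has rank
one.

Choose a branch of the first kind. Let $u_1$ be the row vector recording
how many vertices at distance $3$ from $o$ over this branch are in each
state. Define $u_2$ in the same way for the branch of the second kind.
The descendants of these vertices stay over the same branch, since all
vertices over $v_0$ are within distance $1$ of $o$. Let $\mathbf 1$ be
the column of ones, and let $b$ be the indicator column of the states
with at least two outgoing edges. Our counts say that
\[u_1A^n\mathbf 1=16\cdot 2^n,\quad u_1A^nb\le 12\cdot 2^n,\quad
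u_2A^n\mathbf 1=10\cdot 2^n,\quad u_2A^nb=8\cdot 2^n.\]
Since $P$ has rank one, we get
\[128=(u_1P\mathbf 1)(u_2Pb)=(u_1Pb)(u_2P\mathbf 1)\le 120.\]
This contradiction proves Theorem~\ref{th:second}.

\begin{example}
\label{ex:horofunctions}
Consider the horofunction boundary of $X$. By Lemma~\ref{lem:distances},
if $x$ does not lie over $v$, then the distance from $x$ attains its
minimum on the fiber over $v$ at two or at four vertices, depending on
the kind of the branch, relative to $x$, that contains $v$. A fixed
finite subtree of $T$ lies in one branch when $x$ is far away. So each
horofunction has either two minima in every fiber, or four minima in
every fiber. Both cases occur. The horofunction boundary is thus the
disjoint union of two non-empty closed invariant sets, and the action of
$\PGL_2(\Z)$ on it is not minimal.
\end{example}

\end{document}
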